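\documentclass{amsart}
\usepackage{amssymb}

\title[Strichartz estimates and trapping outside polygons]{Global Strichartz estimates and trapping\\ on exterior polygonal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
We prove global-in-time Strichartz estimates without loss outside every polygonal obstacle that traps no billiard trajectory missing the vertices. The boundary conditions may be Dirichlet, Neumann or mixed, and nothing is assumed about trajectories through vertices. We show that this condition is equivalent to local smoothing without loss and to the non-trapping resolvent bound. We also show that an open band of periodic trajectories destroys the global Strichartz estimates. For two convex polygons this gives a necessary and sufficient condition.
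\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Schr\"odinger equation
\begin{equation}\label{eq:schro}
(D_t+\Delta)u(t,x)=0,\qquad u(0,x)=f(x),
\end{equation}
on $X=\RR^2\setminus P$, where $D_t=i^{-1}\partial_t$ and $P$ is a nonempty finite union of disjoint closed simple polygons. Each edge of $P$ carries either the Dirichlet or the Neumann condition. Thus $-\Delta$ is associated with the form $\int|\nabla u|^2$ on the functions in $H^1(X)$ that vanish on the Dirichlet edges. We write $\dom_s$ for the domain of $(1-\Delta)^{s/2}$.

Baskin, Marzuola and Wunsch \cite{BMW} proved Strichartz estimates without loss for \eqref{eq:schro} under two geometric hypotheses taken from \cite{BW}. Both concern \emph{geometric geodesics}, the curves that are locally limits of billiard trajectories missing the vertices. All such curves must escape in bounded time, and none may meet three vertices. Their estimates are global in time for the Dirichlet problem and local in time for the Neumann problem.

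We remove the second hypothesis, weaken the first, and obtain global estimates for all boundary conditions. Call a billiard trajectory \emph{regular} if it misses the vertices. We say that $P$ is \emph{non-trapping} if no regular trajectory stays bounded for all times in $\RR$. For example, the union of the squares $[-1,0]^2$ and $[1,2]\times[0,1]$ is non-trapping in this sense, by the proof of Corollary~\ref{cor:convex}. It violates both hypotheses of \cite{BMW}, since a geometric geodesic runs back and forth between $(0,0)$ and $(1,0)$ forever.

A pair of exponents is \emph{admissible} if
\begin{equation}\label{eq:adm}
\frac2p+\frac2q=1,\qquad 2<p\le\infty .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $P$ be non-trapping. For every choice of boundary conditions and every admissible $(p,q)$,
\begin{equation}\label{eq:strich}
\norm[L^p(\RR;L^q(X))]{e^{-it\Delta}f}\le C\norm[L^2(X)]{f}.
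\end{equation}
\end{theorem}

\begin{remark}
By duality and the Christ--Kiselev lemma \cite{CK}, the solution of $(D_t+\Delta)u=F$, $u(0)=f$, then satisfies
\begin{equation}\label{eq:inhom}
\norm[L^{p_1}(\RR;L^{q_1})]{u}\le C\big(\norm[L^2]{f}+\norm[L^{p_2'}(\RR;L^{q_2'})]{F}\big)
\end{equation}
for any two admissible pairs.
\end{remark}

The main ingredient is a local smoothing estimate, for which our geometric condition is exactly the right one.

\begin{theorem}\label{thm:smooth}
For every $P$ and every choice of boundary conditions, the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ is non-trapping.
\item[(ii)] For each $\chi\in C_c^\infty(\RR^2)$ there are $C,\lambda_0$ such that
\[
\norm[L^2\to L^2]{\chi(\Delta+\lambda^2\pm i\ep)^{-1}\chi}\le C\lambda^{-1},\qquad \lambda\ge\lambda_0,\quad 0<\ep\le1 .
\]
\item[(iii)] For each $\chi\in C_c^\infty(\RR^2)$, $\norm[L^2(\RR;\dom_{1/2})]{\chi e^{-it\Delta}f}\le C\norm[L^2]{f}$.
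\item[(iv)] The estimate in {\rm(iii)} holds with $\RR$ replaced by $[0,1]$.
\end{enumerate}
\end{theorem}

The hypothesis of Theorem~\ref{thm:main} cannot be dropped. A periodic regular trajectory lies in a band of parallel periodic trajectories. We call the band \emph{open} if, at some place along each of its two sides, the parallel trajectories just outside it escape in both time directions. The precise definition is in Section~\ref{s:geom}.

\begin{theorem}\label{thm:fail}
If $X$ has an open band, then for every choice of boundary conditions there is $q_0<\infty$ such that \eqref{eq:strich} fails for all admissible pairs with $q>q_0$.
\end{theorem}

\begin{corollary}\label{cor:convex}
Let $P$ consist of two convex polygons. Then \eqref{eq:strich} holds for all admissible pairs if and only if $P$ is non-trapping. This is the case unless the polygons have parallel edges that face each other along a segment of positive length.
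\end{corollary}

We do not prove that \eqref{eq:strich} implies non-trapping for every $P$. Trapping obstacles with no open band are not covered. Theorem~\ref{thm:fail} also says nothing about bounded time intervals.

The proofs avoid any description of diffraction. Each side of a geodesic joining two vertices is bordered by a flat half-strip containing no vertex. At transverse scale $\lambda^{-1/2}$, the Helmholtz equation in that half-strip becomes a one-dimensional Schr\"odinger equation. If the half-strip escapes at both ends, unique continuation for this equation makes the solution small.

\section{Estimates for the Model Problems}\label{s:model}

Our models are the flat cones $Y$ with metric $dr^2+r^2d\theta^2$, $\theta\in\RR/\beta\ZZ$, equipped with the Friedrichs Laplacian. The plane is the case $\beta=2\pi$.

\begin{theorem}[Ford \cite{Ford}]\label{thm:ford}
For every $\beta>0$ and every admissible $(p,q)$, the estimate \eqref{eq:strich} holds with $Y$ in place of $X$.
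\end{theorem}

\begin{remark}
For arbitrary polygons, local-in-time Strichartz estimates with a loss of $1/p$ derivatives are due to Blair--Ford--Herr--Marzuola \cite{BFHM}. Under the hypotheses of \cite{BMW}, statement (ii) of Theorem~\ref{thm:smooth} is due to Baskin--Wunsch \cite{BW}. They also obtain a logarithmic resonance-free region, refined by Galkowski \cite{Gal}, which we do not claim here. They point out in \cite[\S2.1]{BW} the problem of assuming escape only for regular geodesics; Theorem~\ref{thm:smooth} resolves it for the real-axis bound outside polygons. For star-shaped Dirichlet obstacles, (ii) follows from the method of Morawetz \cite{Mor}. Resolvent bounds with a loss for obstacles with parallel faces are proved in \cite{CSGS}. Yang--Zhang \cite{YZ} recently adapted \cite{BMW} to Aharonov--Bohm operators with no three poles collinear, remarking without proof that this assumption may be dropped there. Corollary~\ref{cor:convex} may be compared with Lafontaine's estimates without loss outside two strictly convex obstacles \cite{Laf}.
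\end{remark}

We write $E(S)$ for the spectral projection of $-\Delta$ onto an interval $S$, and $\norm{\cdot}$ for $L^2$ norms and the associated operator norms.

\begin{lemma}\label{lem:cone}
On $Y$, for $a>0$ and $S\subset[\lambda^2,\infty)$,
\begin{equation}\label{eq:conewindow}
\norm{\one_{r\le a}E(S)}^2\le Ca^2\ang{a\lambda}^{-1}|S| .
\end{equation}
Moreover, for $\lambda\ge1$ and $v\in\dom_2$,
\begin{equation}\label{eq:tip}
\norm[L^2(r\le a)]{v}\le C(a^{1/2}+\lambda^{-1})\big(\norm{v}+\lambda^{-1}\norm{(\Delta+\lambda^2)v}\big).
\end{equation}
\end{lemma}

\begin{proof}
On each angular mode, $-\Delta$ is diagonalized by a Hankel transform of some order $\nu\ge0$. Weber's integral \cite[\S13.31]{Wat} gives
\[
\int_0^\infty e^{-r^2/a^2}J_\nu(\mu r)^2\,r\,dr=\frac{a^2}2e^{-a^2\mu^2/2}I_\nu(a^2\mu^2/2)\le Ca^2\ang{a\mu}^{-1},
\]
because $I_\nu(x)\le I_0(x)\le Ce^x\ang{x}^{-1/2}$. Cauchy--Schwarz in $\mu$ yields \eqref{eq:conewindow}.

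For \eqref{eq:tip}, the part of $v$ with spectrum below $\lambda^2/4$ has norm at most $C\lambda^{-2}\norm{(\Delta+\lambda^2)v}$. Divide the remaining spectrum into intervals $S_j\subset\lambda^2+[j\lambda,(j+1)\lambda)$. By \eqref{eq:conewindow}, their total contribution is at most
\[
Ca^{1/2}\sum_j\norm{E(S_j)v}\le Ca^{1/2}\Big(\sum_j\ang{j}^2\norm{E(S_j)v}^2\Big)^{1/2}.\qedhere
\]
\end{proof}

On $X$ or $Y$, for a real cutoff $\chi$, $u\in\dom_2$ and $g=(\Delta+\lambda^2)u$, we have
\begin{equation}\label{eq:energy}
\norm{\nabla(\chi u)}^2=\lambda^2\norm{\chi u}^2-\Re\ang{\chi g,\chi u}+\norm{u\nabla\chi}^2 .
\end{equation}

\begin{lemma}\label{lem:kato}
Suppose that on $X$ or $Y$, for every ball $B$,
\begin{equation}\label{eq:window}
\norm{\one_BE(S)}^2\le C_B\ang{\lambda}^{-1}|S|\quad\text{whenever }\lambda\ge0,\ S\subset[\lambda^2,\lambda^2+1].
\end{equation}
Then the estimate in Theorem~\ref{thm:smooth}{\rm(iii)} holds there. In particular it holds on every cone.
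\end{lemma}

\begin{proof}
Let $u=E(S)u$, $\norm u=1$, $|S|\le1$ and $\lambda^2=\inf S$. By \eqref{eq:window} and \eqref{eq:energy},
\[
\norm[\dom_{1/2}]{\chi u}^2\le\norm{\chi u}\norm[\dom_1]{\chi u}\le C|S| .
\]
So $A=(1-\Delta)^{1/4}\chi E([0,N])$ satisfies $\norm{AE(S)}^2\le C|S|$, uniformly in $N$. By subdivision this holds for all intervals. Kato's criterion \cite[Theorem XIII.25]{RS} states that such a bound implies $\int_\RR\norm{Ae^{-it\Delta}f}^2dt\le2\pi C\norm f^2$. Let $N\to\infty$.
\end{proof}

\section{Unfolding the Domain}\label{s:geom}

Write $B_R=\{|x|<R\}$ and fix $R_0$ with $P\subset B_{R_0}$. Take four copies of $\overline X$, indexed by $(e_1,e_2)\in(\ZZ/2)^2$. Along each Dirichlet edge glue the copies that differ only in $e_1$, and along each Neumann edge those that differ only in $e_2$. The result is an orientable flat surface $M$, possibly disconnected, with four Euclidean ends. The points over the vertices are its \emph{cone points}. Let $M^\circ$ be their complement and $M_R$ the part of $M$ over $\overline{B_R}$.

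The lift $\tilde u=(-1)^{e_1}u$ identifies the form domain on $X$ with a symmetry class in $H^1(M)$. It therefore intertwines $\Delta$ with the Friedrichs Laplacian of $M$. By interpolation, it maps $\dom_{1/2}$ into $H^{1/2}_{\rm loc}(M^\circ)$.

Regular trajectories are the projections of \emph{regular} geodesics, meaning geodesics in $M^\circ$. A geodesic that leaves $M_R$, $R\ge R_0$, never returns. A \emph{saddle connection} is a regular geodesic segment that begins and ends at cone points.

An oriented regular segment $\gamma$ has two \emph{one-sided continuations} $\gamma^\pm:\RR\to M$. They pass each cone point so as to leave an angle $\pi$ on the left ($+$) or on the right ($-$). Given $T$, there are $\delta>0$ and local isometries
\[
\{|s|<T,\ 0<\pm y<\delta\}\to M^\circ
\]
with boundary values $\gamma^\pm(s)$ at $y=0$. Indeed, each point of $\gamma^\pm$ is the center of an immersed half-disc on the relevant side, and finitely many of these suffice. If $\gamma$ is parametrized by an open interval $I$, the two maps combine into one local isometry
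\begin{equation}\label{eq:slit}
\Phi:\Omega_I\cap\{|s|<T,\ |y|<\delta\}\to M^\circ,\qquad \Omega_I=\{(s,y):y\ne0\text{ or }s\in I\},
\end{equation}
of bounded multiplicity. Applied to rays from a cone point, the same construction shows that the directions of saddle connections of bounded length cannot accumulate. So there are finitely many such saddle connections.

For a local isometry $\Phi$ into $M^\circ$ of bounded multiplicity, put $\Phi^\sharp u=\tilde u\circ\Phi$. This map is bounded on $L^2$ and commutes with $\Delta$. Hence its adjoint $\Phi_\sharp$ maps $C_c^\infty$ into $\dom_2$ and also commutes with $\Delta$.

A \emph{band} is a local isometry $\Psi:(\RR/L\ZZ)\times(0,w)\to M^\circ$ with $0<w<\infty$. It extends continuously to the two boundary circles. The band is \emph{open} if each of these circles contains a regular segment whose one-sided continuation, on the side away from the band, is unbounded in both time directions.

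\begin{lemma}\label{lem:uniform}
If $P$ is non-trapping, then for each $R$ the regular geodesic segments in $M_R$ have bounded length.
\end{lemma}

\begin{proof}
Suppose not. Let $\Gamma$ be the set of curves $\RR\to M_R$ that are locally uniform limits of regular unit-speed segments in $M_R$. It is nonempty, compact and invariant under time shifts. Choose a minimal nonempty closed invariant subset $\Gamma_0$.

Every curve in $\Gamma_0$ meets a cone point, since $P$ is non-trapping. By Baire's theorem, for some $N$ the closed set of curves that do so during $[-N,N]$ has interior in $\Gamma_0$. By minimality and compactness, finitely many shifts of this interior cover $\Gamma_0$. So any $\gamma\in\Gamma_0$ meets cone points with bounded gaps, and is built from a finite set of saddle connections.

Approximate a long piece of $\gamma$ closely by a regular geodesic. At each cone point, $\gamma$ makes an angle $\pi$ on the side where the approximating geodesic passes. Unfolding along that geodesic therefore turns both curves into straight segments, so the side changes at most once. Thus $\gamma$ contains arbitrarily long pieces of one-sided continuations. In a long enough piece an oriented saddle connection recurs, so that continuation is periodic. The nearby parallel geodesics on its side are then closed and regular, a contradiction.
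\end{proof}

\section{Local Smoothing Estimates for $X$}\label{s:smooth}

\subsection{An estimate on the slit plane}

Set
\[
\cP_\lambda=2i\partial_s+\lambda^{-1}\partial_s^2+\partial_y^2,\qquad q_\lambda(\sigma)=2\sigma+\sigma^2/\lambda .
\]
The Fourier transform in $s$ turns $\cP_\lambda$ into $\partial_y^2-q_\lambda(\sigma)$, and
\begin{equation}\label{eq:rescale}
(\Delta+\lambda^2)\big(e^{i\lambda s}V(s,\sqrt\lambda\,y)\big)=\lambda e^{i\lambda s}(\cP_\lambda V)(s,\sqrt\lambda\,y).
\end{equation}
We will repeatedly use the two-constants theorem. If a holomorphic function is bounded by $m$ on a domain, and by $e\le m$ on a fixed disc or boundary arc, then it is bounded by $m^{1-\theta}e^\theta$ on each compact subset. Here $\theta>0$ depends only on the geometry. This holds for Hilbert-valued functions too.

\begin{lemma}\label{lem:slit}
Let $\lambda_n\to\infty$. Suppose that $V_n$ is bounded in $L^2(\Omega_I)$, vanishes for $|s|\ge T$, and satisfies
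\[
\norm[L^2(\Omega_I)]{\cP_{\lambda_n}V_n}+\lambda_n^{-1}\norm[L^2(\Omega_I)]{\partial_sV_n}\to0 .
\]
Then $\zeta(s)V_n\to0$ in $L^2$ for every $\zeta\in C_c^\infty(I)$.
\end{lemma}

\begin{proof}
We drop the index $n$. The function $W=\zeta V$ and $\cP_\lambda W$ are both bounded in $L^2(\RR^2)$. The integral $\int(1+(\eta^2+q)^2)^{-1}d\eta$ is bounded uniformly in $q\in\RR$. Fourier inversion in $y$ and Cauchy--Schwarz therefore give $\sup_y\norm[L^2_s]{W(\cdot,y)}\le C$. So $\norm[L^2(|y|<\ep)]{W}\le C\sqrt\ep$. By symmetry, it remains to show that $V\to0$ in $L^2(y>\ep)$ for each $\ep>0$.

Let $F(\sigma)$ and $G(\sigma)$ be the Fourier transforms in $s$ of $V$ and $\cP_\lambda V$ on $y>0$. They are entire with values in $L^2(0,\infty)$, and $F''-q_\lambda F=G$. By Plancherel's theorem, on the lines $\Im\sigma=b$ with $b$ bounded, the $L^2$ norm of $F$ is uniformly bounded and that of $G$ tends uniformly to $0$. If $k^2=q_\lambda(\sigma)$ and $\Re k>0$, then $(\partial_y-k)(F'+kF)=G$. Integrating from $y=\infty$ gives
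\begin{equation}\label{eq:ode}
\norm{F'+kF}\le\norm G/\Re k .
\end{equation}
We estimate $F$ on four parts of the real axis.

\emph{The region $\sigma\le-\lambda/4$.} Its contribution tends to $0$ because $\partial_sV=o(\lambda)$.

\emph{The region $-\lambda/4\le\sigma\le-3$.} Fix $\sigma_0$ in this region and let $D$ be the disc of radius $2$ about it. For large $\lambda$ we have $\Re q_\lambda\le-1$ on $D$. Also $\Im q_\lambda$ has the sign of $\Im\sigma$ there, with $|\Im q_\lambda|\ge|\Im\sigma|$. So $k=i\sqrt{-q_\lambda}$ is holomorphic on $D$, $|k|\ge1$, and $\Re k$ has the sign of $\Im\sigma$.

Put $F_\pm=F\pm F'/k$. Since $|k||\Re k|\ge|\Im q_\lambda|/2$, applying \eqref{eq:ode} with $\pm k$ gives
\[
\norm{F_\pm}\le2\norm G/|\Im\sigma|\qquad\text{for }\pm\Im\sigma>0 .
\]
The inequality $\norm{F'}^2\le C\norm F\norm{F''}$ gives $\norm{F_\pm}\le C(\norm F+\norm G)$ on all of $D$. Define
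\[
m(\sigma_0)^2=\int_D(\norm F^2+\norm G^2)\,dA,\qquad e(\sigma_0)^2=\int_D\norm G^2\,dA .
\]
By the mean value inequality, $\norm{F_\pm}\le Cm(\sigma_0)$ for $|\sigma-\sigma_0|\le3/2$, and $\norm{F_\pm}\le Ce(\sigma_0)$ for $|\sigma-\sigma_0\mp i|\le1/4$. Since $2F=F_++F_-$, the two-constants theorem yields
\[
\norm{F(\sigma_0)}\le Cm(\sigma_0)^{1-\theta}e(\sigma_0)^\theta
\]
with absolute constants. Now $\int m^2d\sigma_0\le C$ and $\int e^2d\sigma_0\to0$. By H\"older's inequality, the contribution of this region tends to $0$.

\emph{The region $-3\le\sigma\le N$, with $N$ fixed.} The functions $F$ are locally uniformly bounded on $\mathbb C$, and we have just shown that they tend to $0$ in $L^2([-4,-3])$. For any unit vectors $\phi_n$, the functions $\ang{F_n(\sigma),\phi_n}$ form a normal family whose limits vanish on $[-4,-3]$, hence identically. So $\norm{F(\sigma)}\to0$ locally uniformly.

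\emph{The region $\sigma\ge N\ge1$.} Here $k\ge\sqrt N$. By \eqref{eq:ode}, $F$ differs from $e^{-ky}F|_{y=0}$ by at most $\norm G/k^2$ in $L^2(0,\infty)$. Hence
\[
\norm[L^2(\ep,\infty)]{F}\le e^{-\ep\sqrt N}\norm F+2\norm G .
\]

Altogether $\limsup\norm[L^2(y>\ep)]{V}\le Ce^{-\ep\sqrt N}$, and $N$ is arbitrary.
\end{proof}

\subsection{High frequencies}

The next proof follows Burq's contradiction argument with defect measures \cite{Burq}. Immersed flat cylinders were used for a related purpose in \cite{HHM}.

\begin{lemma}\label{lem:quasi}
Let $P$ be non-trapping and $R\ge R_0$. For all large $\lambda$ and all $u\in\dom_2$ supported in $B_R$,
\[
\norm u\le C\lambda^{-1}\norm{(\Delta+\lambda^2)u}.
\]
\end{lemma}

\begin{proof}
Otherwise there are $\lambda_n\to\infty$ and $u_n$ supported in $B_R$ with $\norm{\tilde u_n}=1$ and $(\Delta+\lambda_n^2)\tilde u_n=o(\lambda_n)$. After passing to a subsequence, $\tilde u_n$ has a semiclassical defect measure $\mu$ on $T^*M^\circ$ at scale $1/\lambda_n$. It is supported on unit covectors over $M_R$ and is invariant along regular geodesic segments \cite[Chapter 5]{Zw}. No mass is lost at infinite frequency, since $\nabla\tilde u_n=O(\lambda_n)$. None is lost at the cone points, by \eqref{eq:tip} applied to cutoffs of $\tilde u_n$. So $\mu$ has mass $1$.

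A geodesic that is regular for all positive times, or for all negative times, leaves $M_R$ by Lemma~\ref{lem:uniform}. By invariance it misses the support of $\mu$. Thus $\mu$ is carried by the countably many oriented saddle connections, and one of them, $\gamma$, has positive mass.

Parametrize $\gamma$ by an open interval $I\ni0$. Choose $I'\Subset I$ and a real $\zeta\in C_c^\infty(I')$ with $c_0=\int_\gamma\zeta^2d\mu>0$. Take $\Phi$ as in \eqref{eq:slit}. The curves $s\mapsto\Phi(s,y)$, $y\ne0$, are regular geodesics. By Lemma~\ref{lem:uniform}, if $T$ is large they lie outside $M_R$ for $|s|\ge T-1$. So $w_n=\Phi^\sharp u_n$ extends by zero to $\Omega_I\cap\{|y|<\delta\}$. It is bounded in $L^2$ there, and $(\Delta+\lambda_n^2)w_n=o(\lambda_n)$.

We localize $w_n$ in direction so that we can cut it off in $y$. Fix $b\in C_c^\infty(-1,1)$ with $\int b=1$. For $\rho\ge1$ let $Q=\hat b(\rho(D_s/\lambda_n-1))$. This is convolution in $s$ with a kernel supported in $|s|\le\rho/\lambda_n$, and
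\[
\norm Q\le C,\qquad\norm{(D_s-\lambda_n)Q}\le C\lambda_n/\rho,\qquad\norm{(D_s^2-\lambda_n^2)Q}\le C\lambda_n^2/\rho .
\]
For fixed $\rho$ and large $n$, we have $(\Delta+\lambda_n^2)Qw_n=o(\lambda_n)$ on $\Omega_{I'}\cap\{|y|<\delta\}$. Hence $\norm{\partial_y^2Qw_n}\le C\lambda_n^2/\rho$ on $\delta/4<|y|<\delta$. By interpolation, $\norm{\partial_yQw_n}\le C\lambda_n\rho^{-1/2}$ there.

Let $\chi\in C_c^\infty(-\delta,\delta)$ equal $1$ for $|y|\le\delta/2$, and put $v_n=\chi(y)Qw_n$. Then
\[
\limsup_n\lambda_n^{-1}\big(\norm[L^2(\Omega_{I'})]{(\Delta+\lambda_n^2)v_n}+\norm{(D_s-\lambda_n)v_n}\big)\le C\rho^{-1/2}.
\]
Also $\liminf_n\norm{\zeta v_n}^2\ge c_0$, because the symbol of $\chi Q$ equals $1$ on $\gamma$.

Now let $\rho=\rho_n\to\infty$ sufficiently slowly. By \eqref{eq:rescale}, the functions
\[
V_n(s,y)=\lambda_n^{-1/4}e^{-i\lambda_ns}v_n(s,y/\sqrt{\lambda_n})
\]
satisfy the hypotheses of Lemma~\ref{lem:slit} on $\Omega_{I'}$. But $\norm{\zeta V_n}=\norm{\zeta v_n}$ does not tend to $0$, a contradiction.
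\end{proof}

Far from the obstacle we use a standard Morawetz inequality, which holds for every $P$.

\begin{lemma}\label{lem:mor}
For $u\in\dom_2$ and $g=(\Delta+\lambda^2)u$,
\[
\int_{|x|\ge R_0+2}\frac{|\nabla u|^2+\lambda^2|u|^2}{|x|^2}\le C\int|g|(|\nabla u|+|u|)+C\norm{\ang x^{-1}u}^2 .
\]
\end{lemma}

\begin{proof}
Let $a(r)$ be smooth and convex, with $a=0$ for $r\le R_0$ and $a''=r^{-2}$ for $r\ge R_0+1$. Then $\nabla a$ and $\Delta a$ are bounded, $|\Delta^2a|\le C\ang r^{-3}$, and $\nabla^2a\ge0$. For $r\ge R_0+1$ we have $\nabla^2a\ge cr^{-2}$. The identity
\[
2\int\nabla^2a(\nabla u,\nabla\bar u)=\frac12\int(\Delta^2a)|u|^2-\Re\int g\,\big(2\nabla a\cdot\nabla\bar u+(\Delta a)\bar u\big)
\]
bounds $\int_{r\ge R_0+1}r^{-2}|\nabla u|^2$. Next take a smooth $b\ge0$ supported in $r\ge R_0+1$ and equal to $r^{-2}$ for $r\ge R_0+2$, and use
\[
\lambda^2\int b|u|^2=\int b|\nabla u|^2-\frac12\int(\Delta b)|u|^2+\Re\int bg\bar u .\qedhere
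\]
\end{proof}

\subsection{Low and intermediate frequencies}

The Neumann Laplacian has a resonance at zero; see \cite{CD} for smooth obstacles. We therefore estimate the spectral measure instead of the resolvent. No dynamical hypothesis is needed here.

\begin{lemma}\label{lem:low}
For all $R$ and $N$ there is $C$ such that $\norm{\one_{B_R}E(S)}^2\le C|S|$ for all intervals $S\subset[0,N]$.
\end{lemma}

\begin{proof}
Take $R\ge R_0+2$ and suppose that the bound fails. Zero is not an eigenvalue, and the left side is countably subadditive in $S$. Subdividing, we find $S_n\subset[\lambda_n^2,\lambda_n^2+\ep_n]$ with $0<\ep_n\le\min(\lambda_n^4,1/n)$, and $u_n=E(S_n)u_n$, such that
\[
\norm[L^2(B_R)]{u_n}=1,\qquad\ep_n\norm{u_n}^2\to0 .
\]
We pass to subsequences freely, and assume $\lambda_n\to\lambda\ge0$.

Let $\chi\in C_c^\infty(B_{R_0+1})$ equal $1$ on $B_{R_0}$. Put $v_n=(1-\chi)u_n$ and $F_n=-[\Delta,\chi]u_n$. By \eqref{eq:energy}, $\chi u_n$ converges in $L^2$ and $F_n$ converges weakly to some $F$. On $\RR^2$,
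\[
(\Delta+\lambda_n^2\pm i\ep_n)v_n=F_n+O_{L^2}(\ep_n\norm{u_n}).
\]
Let $R_n^\pm$ be the corresponding free resolvents. Summing \eqref{eq:conewindow} over intervals of length $\ep_n$ shows that $\norm{\one_BR_n^\pm}\le C_B\ep_n^{-1/2}$ for every ball $B$. Hence
\begin{equation}\label{eq:both}
v_n=R_n^\pm F_n+o(1)\quad\text{in }L^2_{\rm loc}(\RR^2),\text{ for both signs.}
\end{equation}

Suppose that $\lambda>0$. Then $u_n$ converges locally in $L^2$ to a solution $u\ne0$ of $(\Delta+\lambda^2)u=0$. By \eqref{eq:both}, $u$ is both outgoing and incoming. For large $r$, each angular mode of $u$ is thus a multiple of both Hankel functions, and so vanishes. Since $u$ is analytic and $X$ is connected, $u=0$, a contradiction.

Suppose that $\lambda=0$. On bounded sets the kernel of $R_n^+$ is $\frac1{2\pi}\log|x-x'|+c_n+o(1)$, where $|c_n|$ is comparable to $|\log\lambda_n|$. By \eqref{eq:both}, $c_n\int F_n$ is bounded. So we may assume that it tends to some $\kappa$, and $\int F=0$. Then $u_n$ converges locally to a harmonic function $u\ne0$ satisfying the boundary conditions weakly, with $u=\kappa+O(r^{-1})$ and $\nabla u=O(r^{-2})$. Green's formula gives $\nabla u=0$, so $u=\kappa\ne0$.

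This is impossible if some edge is Dirichlet. If all edges are Neumann, then
\[
\int F_n=\int\chi\Delta u_n=O(\lambda_n^2+\ep_n\norm{u_n})=O(\lambda_n^2).
\]
So $\kappa=\lim c_n\int F_n=0$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

(i)$\Rightarrow$(ii). Let $u=(\Delta+\lambda^2\pm i\ep)^{-1}f$, with $f$ supported in a fixed ball $B$. Put $g=f\mp i\ep u$ and $N=\norm{\ang x^{-1}u}$. Apply Lemma~\ref{lem:quasi} to $\chi u$, where $\chi=1$ on $B_{R_0+2}$, and estimate the commutator by Lemma~\ref{lem:mor}. For large $\lambda$ this gives
\[
\lambda^2N^2\le C\norm g^2+C\int|g|(|\nabla u|+|u|).
\]
We have $\ep\norm u\le\norm f$. Pairing the equation with $u$ gives $\ep\norm u^2\le CN\norm f$ and $\norm{\nabla u}\le\lambda\norm u+\norm f$. By \eqref{eq:energy}, $\norm[L^2(B)]{\nabla u}\le C(\lambda N+\norm f)$. Hence $\lambda^2N^2\le C\norm f^2+C\lambda N\norm f$, which implies (ii).

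(ii)$\Rightarrow$(iii). For real $\chi$ and $S\subset[\lambda^2,\lambda^2+\ep]$, the spectral theorem gives
\[
\norm{\chi E(S)}^2\le2\ep\norm{\chi(\Delta+\lambda^2+i\ep)^{-1}\chi}.
\]
So (ii) gives \eqref{eq:window} for large $\lambda$, and Lemma~\ref{lem:low} gives it for bounded $\lambda$. Now apply Lemma~\ref{lem:kato}.

(iii)$\Rightarrow$(iv) is immediate.

(iv)$\Rightarrow$(i). This is the usual wave packet argument; compare \cite{Doi}. Suppose that $\gamma:\RR\to M_{R_0}$ is a regular geodesic, with $\gamma(0)$ over a point of $X$. Given $\ell$, take a local isometry $\Phi$ of $(-1,\ell+1)\times(-\delta,\delta)$ onto a thin neighborhood of the corresponding piece of $\gamma$. Let $\phi$ be smooth, normalized in $L^2$, and supported very near the origin. Then
\[
u_0(t)=\Phi_\sharp\big(e^{i\lambda^2t-i\lambda s}\phi(s-2\lambda t,y)\big),\qquad0\le t\le\ell/2\lambda,
\]
satisfies $\norm{u_0(0)}=1$ and $(D_t+\Delta)u_0=O_\ell(1)$. So $u=e^{-it\Delta}u_0(0)$ equals $u_0+o(1)$ on this interval as $\lambda\to\infty$.

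If $\chi=1$ on $B_{R_0+1}$, it follows that $\chi u=u+o(1)$. Since $(\Delta+\lambda^2)u=O(\lambda)$, we also have $E([0,\lambda^2/4])u=o(1)$. Therefore
\[
\int_0^{\ell/2\lambda}\norm[\dom_{1/2}]{\chi u}^2dt\ge\ell/4-o(1).
\]
As $\ell$ is arbitrary, (iv) fails.\qed

\section{Proof of Theorem~\ref{thm:main}}

We use the gluing argument of \cite{BMW}, carried out on $M$. Cover $M$ by finitely many open sets, each isometric to an open subset of a cone $Y_j$. Let $\chi_j$ be a subordinate partition of unity with each $d\chi_j$ compactly supported in $M^\circ$. Take $f\in\dom_2$ and $u=e^{-it\Delta}f$. On $Y_j$,
\[
\chi_j\tilde u(t)=e^{-it\Delta}\chi_j\tilde f+i\int_0^te^{-i(t-t')\Delta}v_j(t')\,dt',\qquad v_j=[\Delta,\chi_j]\tilde u .
\]
Theorem~\ref{thm:ford} bounds the first term.

The function $v_j$ is supported in a fixed compact set away from the tip. By Theorem~\ref{thm:smooth}, $\norm[L^2(\RR;H^{-1/2})]{v_j}\le C\norm f$. The dual of the smoothing estimate on $Y_j$ from Lemma~\ref{lem:kato}, followed by Theorem~\ref{thm:ford}, gives
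\[
\norm[L^pL^q]{\int_\RR e^{-i(t-t')\Delta}v(t')\,dt'}\le C\norm[L^2(\RR;H^{-1/2})]{v}
\]
for all $v$ supported in that set. Since $p>2$, the Christ--Kiselev lemma gives the same bound for the integral from $0$ to $t$. Summing over $j$ proves \eqref{eq:strich} for $f\in\dom_2$, and density finishes the proof.\qed

\section{Failure of the Estimates for Open Bands}

Bogomolny and Schmit \cite{BS,Bog} argued on physical grounds that diffraction makes the sides of a periodic band act as Dirichlet walls at high frequency. We prove a version of this for open bands, assuming \eqref{eq:strich}. It produces states that stay too long in a bounded set.

\subsection{The effective boundary condition}

Let $\lambda\to\infty$ along a sequence, and put $\Lambda=\log\lambda$. A quantity is \emph{tame} if it is $O(\lambda^\ep)$ for every $\ep>0$, and \emph{negligible} if it is $O(\lambda^{-c})$ for some $c>0$. We write $\lambda^{o(1)}$ for tame factors.

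\begin{lemma}\label{lem:wall}
Fix $L>0$ and $T>3\rho>0$. Let $U=U_\lambda$ be defined on the union of
\[
\RR\times(0,2\Lambda),\qquad(-3\rho,3\rho)\times\{0\},\qquad(-T-1,T+1)\times(-2\Lambda,0).
\]
Suppose that $U$ is $L$-periodic in $s$ for $y>0$, that $\sup|U|+\lambda\sup|\cP_\lambda U|$ is tame, and that $\norm[L^2(y<0,\ |s|>T)]{U}=O(\lambda^{-1/4})$. Then $\int_0^LU(s,y_0)\,ds$ is negligible for some $y_0=y_0(\lambda)\in(0,\Lambda)$.
\end{lemma}

\begin{proof}
For a test function $\phi(s)$ write $U[\phi](y)=\int U\phi\,ds$. Then
\begin{equation}\label{eq:test}
\partial_y^2U[\phi]=(\cP_\lambda U)[\phi]+U[2i\phi'-\lambda^{-1}\phi''].
\end{equation}
So on either side of $y=0$, both $U[\phi]$ and $\partial_yU[\phi]$ are bounded by $\lambda^{o(1)}\norm[W^{2,1}]{\phi}$ and have limits at $y=0$. The limits from the two sides agree if $\phi\in C_c^\infty(-3\rho,3\rho)$.

\emph{Step 1: the lower side.} Let $\zeta\in C_c^\infty(-T-1,T+1)$ equal $1$ on $[-T,T]$, and put $F(\sigma,y)=U[\zeta e^{-i\sigma s}]$ for $y\le0$. By \eqref{eq:test} and the hypotheses, $G=F''-q_\lambda F$ satisfies
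\[
\norm[L^2(-\Lambda,0)]{G(\sigma)}\le C\lambda^{-1/4}e^{(T+1)|\sigma|},\qquad\sigma\in\mathbb C,\ |\sigma|\le\Lambda .
\]
For $|k|^2\le\Lambda$ let $\sigma(k)=\lambda(\sqrt{1+k^2/\lambda}-1)$, so that $q_\lambda(\sigma(k))=k^2$ and $|\sigma(k)|\le|k|^2$. The function $K(k,y)=(F'-kF)(\sigma(k),y)$ is holomorphic in $k$, and
\[
K(k,0)=e^{-k\Lambda}K(k,-\Lambda)+\int_{-\Lambda}^0e^{ky}G\,dy .
\]
Let $r=\kappa\sqrt\Lambda$ with $0<\kappa<1$. On the disc $|k|\le r$ we have $|K|\le\lambda^{(T+1)\kappa^2+o(1)}$. On the part of this disc where $\Re k\ge r/2$, the last formula gives $|K(k,0)|\le C\lambda^{(T+1)\kappa^2-1/4}$. By the two-constants theorem,
\[
|K(k,0)|\le\lambda^{(T+1)\kappa^2-\theta/4+o(1)},\qquad|k|\le r/2,
\]
with an absolute $\theta>0$. Fix $\kappa$ so small that this is negligible.

The sum and difference of $K(k,0)$ and $K(-k,0)$ recover $F'$ and $kF$ at $y=0$. Using the maximum principle to divide by $k$, we find $c_0>0$ such that
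\begin{equation}\label{eq:cauchy}
|F(\sigma,0)|+|F'(\sigma,0)|\le C\lambda^{-c_0},\qquad|\sigma|\le c_0\Lambda .
\end{equation}
For all real $\sigma$, the left side is at most $\lambda^{o(1)}\ang\sigma^2$.

\emph{Step 2: crossing $y=0$.} Let $N=c_1\Lambda$, with $c_1>0$ small. Put $\phi_z(s)=e^{-N(z-s)^2}$ and $W(z,y)=U[\phi_z](y)$ for $y\ge0$. This function is entire in $z$.

For $|z|\le\rho$ and $|s|\ge2\rho$ we have $\Re(z-s)^2\ge\rho^2$. So $\phi_z$ differs from an element of $C_c^\infty(-3\rho,3\rho)$ by a function with negligible $W^{2,1}$ norm. Up to a negligible error, $W(z,0)$ therefore equals
\[
U[\zeta\phi_z](0-)=(4\pi N)^{-1/2}\int_\RR e^{i\sigma z-\sigma^2/4N}F(\sigma,0)\,d\sigma ,
\]
and likewise for $\partial_yW(z,0)$. The exponential has modulus at most $e^{2N\rho^2-\sigma^2/8N}$. Splitting the integral at $|\sigma|=c_0\Lambda$ and using \eqref{eq:cauchy}, we see that $W(z,0)$ and $\partial_yW(z,0)$ are negligible for $|z|\le\rho$, provided $c_1$ is small enough.

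For such $z$ and small $c_1$, \eqref{eq:test} also shows that $\partial_y^2W+2i\partial_zW$ is negligible. With $\mathcal Ih=\int_0^y(y-y')h(y')\,dy'$, we thus have
\[
W=W_0-2i\mathcal I\partial_zW,\qquad|W_0|\le C\lambda^{-c_2}\quad(|z|\le\rho,\ 0\le y\le\Lambda),
\]
where $c_2>0$ and $W_0$ is holomorphic in $z$. Iterate this identity and use Cauchy's estimates. For $|z|\le\rho/2$ we obtain
\[
|W(z,y)|\le C\lambda^{-c_2}\sum_{j\ge0}\frac{j!\,(4y^2/\rho)^j}{(2j)!}\le C\lambda^{-c_2}e^{4y^2/\rho}.
\]
Choose $y_0=c_3\sqrt\Lambda$ with $0<4c_3^2/\rho<c_2$. Then $W(z,y_0)$ is negligible for $|z|\le\rho/2$.

\emph{Step 3: going around the band.} For $y>0$ expand $U=\sum U_\sigma(y)e^{i\sigma s}$, with $\sigma\in2\pi\ZZ/L$. Then
\[
W(z,y_0)=\sqrt{\pi/N}\sum_\sigma U_\sigma(y_0)e^{i\sigma z-\sigma^2/4N}.
\]
Both $U_\sigma$ and $\lambda(U_\sigma''-q_\lambda(\sigma)U_\sigma)$ are tame, uniformly in $\sigma$. For $\sigma>0$, the maximum principle on $(0,2y_0)$ gives
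\[
|U_\sigma(y_0)|\le\lambda^{o(1)}\big(e^{-\sqrt\sigma\,y_0}+\lambda^{-1}\big).
\]
Fix $b>0$, independent of $\lambda$, with $8Nb^3\le y_0^2$ and $8Nb^2\le\Lambda$. Let $-b\le\Im z\le0$.
\begin{itemize}
\item If $\sigma\le0$, then $|e^{i\sigma z}|\le1$.
\item If $0<\sigma\le8Nb$, then $|e^{i\sigma z}|\le e^{b\sigma}\le\min(e^{\sqrt\sigma\,y_0},\lambda)$.
\item If $\sigma\ge8Nb$, then $|e^{i\sigma z}|\le e^{\sigma^2/8N}$.
\end{itemize}
So every term of the series is at most $\lambda^{o(1)}e^{-\sigma^2/8N}$, and $W(\cdot,y_0)$ is tame on this strip. It is also $L$-periodic, and by Step 2 it is negligible on a fixed boundary arc. By the two-constants theorem it is negligible on the line $\Im z=-b/2$. Its mean over that line is $\sqrt{\pi/N}\,U_0(y_0)$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail}}

If \eqref{eq:strich} holds for one admissible pair, then by interpolation with conservation of mass it holds for all pairs with smaller $q$. So it suffices to assume \eqref{eq:strich} for all admissible pairs and reach a contradiction.

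Let $S$ be an interval of length $\ep$ centered at $\tau$. Choose a Schwartz function $h$ with $\hat h=1$ on $[-1,1]$. For $u=E(S)u$ we have $u=\int\ep h(\ep t)e^{-it\tau}e^{-it\Delta}u\,dt$. H\"older's inequality and \eqref{eq:strich} give
\begin{equation}\label{eq:cluster}
\norm[L^2\to L^q]{E(S)}\le C|S|^{1/p}.
\end{equation}

Fix $K>0$ and write $\Pi=E([\lambda^2-K,\lambda^2+K])$. The Nash inequality on $X$ gives $\norm[L^q\to L^\infty]{e^{\Delta/\lambda^2}}\le C\lambda^{2/q}$ for $\lambda\ge1$ \cite[\S2.4]{Dav}. Write $\Pi=e^{\Delta/\lambda^2}\,\Pi\,e^{-\Delta/\lambda^2}\Pi$ and apply \eqref{eq:cluster} with $q$ arbitrarily large. It follows that $\norm[L^2\to L^\infty]{\Pi}$ is tame.

Let $\Psi$ be the open band, and restrict $\lambda$ to positive elements of $2\pi\ZZ/L$. Define uniformly bounded operators $Z:L^2(X)\to L^2(0,w)$ by
\[
Zu(y)=\int_0^Le^{-i\lambda s}\Psi^\sharp u(s,y)\,ds .
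\]
Then $(Zu)''=Z(\Delta+\lambda^2)u$.

Take any sequence $u=\Pi u$ with $\norm u\le1$. The functions $Zu$ are bounded in $H^2(0,w)$. We claim that
\begin{equation}\label{eq:dir}
Zu(0)\to0,\qquad Zu(w)\to0 .
\end{equation}
Place the regular segment in the definition of openness at $y=0$, $|s|<3\rho$. Take $T$ so large that its outer continuation lies outside $M_{R_0+3}$ for $|s|\ge T$. The band and the half-strip along this continuation combine, as in \eqref{eq:slit}, into one local isometry $\Phi$. Put
\[
U(s,y)=e^{-i\lambda s}\Phi^\sharp u(s,y/\sqrt\lambda).
\]
Both $u$ and $(\Delta+\lambda^2)u$ are tame in $L^\infty$. By Lemma~\ref{lem:mor}, $u$ is $O(\lambda^{-1/2})$ in $L^2$ on bounded subsets of $\{|x|\ge R_0+2\}$. With \eqref{eq:rescale}, these are the hypotheses of Lemma~\ref{lem:wall}. So $Zu(y_0/\sqrt\lambda)\to0$. As $Zu$ is uniformly Lipschitz, $Zu(0)\to0$. The other side is the same, and \eqref{eq:dir} follows.

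Let $\psi_m=\sin(m\pi y/w)$ and $\mu_m=(m\pi/w)^2$. Integration by parts and \eqref{eq:dir} give
\[
\ang{Z(\Delta+\lambda^2+\mu_m)u,\psi_m}=\ang{(Zu)''+\mu_mZu,\psi_m}\to0 .
\]
Since the sequence $u$ was arbitrary, $\norm{(\Delta+\lambda^2+\mu_m)\Pi Z^*\psi_m}\to0$.

The function $Z^*\psi_m$ is supported in a fixed ball. By the dual of \eqref{eq:cluster} with $p=q=4$, its spectral projection onto the interval of radius $\ep$ about $\lambda^2+\mu_m$ has norm at most $C\ep^{1/4}$. The part of $\Pi Z^*\psi_m$ outside that interval has norm $o(1)/\ep$. Hence $\Pi Z^*\psi_m\to0$. By density, $\Pi Z^*\phi\to0$ for all $\phi\in L^2(0,w)$.

If $\phi\in C_c^\infty(0,w)$, then $Z^*\phi=\Psi_\sharp(e^{i\lambda s}\phi)$ and $(\Delta+\lambda^2)Z^*\phi=Z^*\phi''$. So $\norm{(1-\Pi)Z^*\phi}\le C_\phi/K$. As $K$ is arbitrary, $Z^*\phi\to0$ for every such $\phi$.

We show that this is false. Pick $y_1\in(0,w)$ and a point $x_0\in X$ on the projection of $\Psi(\cdot,y_1)$. Let $s_1,\dots,s_l\in\RR/L\ZZ$ be the distinct times at which this trajectory passes through $x_0$, with velocities $\omega_1,\dots,\omega_l$. Let $\phi$ be supported very near $y_1$, with $\phi(y_1)=1$. On a small disc $D$ about $x_0$,
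\[
Z^*\phi=\sum_j\pm e^{i\lambda s_j}e^{i\lambda\omega_j\cdot(x-x_0)}\phi_j(x),
\]
where the signs and the smooth functions $\phi_j$ do not depend on $\lambda$, and $\phi_j(x_0)=1$.

Average $\norm[L^2(D)]{Z^*\phi}^2$ over $\lambda=2\pi n/L$, $1\le n\le N$, and let $N\to\infty$. The cross terms with $\omega_j\ne\omega_k$ tend to $0$ by the Riemann--Lebesgue lemma. The other cross terms average to $0$ because $s_j\ne s_k$. So the limit is $\sum_j\norm[L^2(D)]{\phi_j}^2>0$, a contradiction.\qed

\subsection{Proof of Corollary~\ref{cor:convex}}

Let $d$ be the distance between the polygons $P_1$ and $P_2$. Choose coordinates $(s,y)$ with $P_1\subset\{s\le0\}$ and $P_2\subset\{s\ge d\}$, such that the nearest pairs of points are $(0,y)$, $(d,y)$ for $0\le y\le w$. Here $w\ge0$, and $w>0$ exactly when two parallel edges face each other along a segment.

Let $\varphi$ be half the squared distance to $\Sigma=[0,d]\times\{0\}$. It is convex and $C^1$. By convexity of the polygons, $\nabla\varphi\cdot n\ge0$ on their edges, where $n$ is the normal pointing into $X$. A reflection adds a positive multiple of $n$ to the velocity, so $\varphi$ is convex along regular trajectories.

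On a trajectory that is bounded for all time, $\varphi$ is therefore constant. Such a trajectory must bounce perpendicularly between $s=0$ and $s=d$, and it misses the vertices only if $w>0$. So if $w=0$, then $P$ is non-trapping and Theorem~\ref{thm:main} applies.

If $w>0$, the bouncing trajectories lift to a band with $L=4d$. Consider the outer continuation of its side $y=0$. This is a limit of regular trajectories starting in $y<0$, so $\varphi$ is convex along it. In each time direction it reaches a vertex at which one of the two facing edges ends. There the approximating trajectories either pass without reflection, or reflect from an edge that is not perpendicular to them. In both cases the continuation leaves $\Sigma$. So $\varphi$ becomes positive and, by convexity, tends to infinity. The side $y=w$ is treated in the same way. The band is therefore open, and Theorem~\ref{thm:fail} applies.\qed

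\section{A Nonlinear Application}

Let $P$ be non-trapping, with any of our boundary conditions, and consider
\[
D_tu+\Delta u=\pm|u|^2u,\qquad u(0)=f .
\]
By \eqref{eq:inhom} with $p_1=q_1=p_2=q_2=4$, the Duhamel map is a contraction on a small ball of $L^4(\RR\times X)$ when $\norm[L^2]{f}$ is small. The resulting global solution lies in $C(\RR;L^2)$. Since $|u|^2u\in L^{4/3}(\RR\times X)$, the dual of \eqref{eq:strich} shows that $e^{it\Delta}u(t)$ converges in $L^2$ as $t\to\pm\infty$. Thus small $L^2$ data scatter. This includes the Neumann problem, for which global nonlinear results were left open in \cite{BMW}.

\end{document}
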